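# A short proof of Bär's bound for the total mean curvature of spin fill-ins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bär bounded the total mean curvature of the boundary of a compact spin manifold in terms of the intrinsic boundary geometry and lower bounds for the scalar and mean curvatures. We give a shorter and more elementary proof of a slightly stronger bound. It consists of completing a square in the Lichnerowicz formula and inserting one boundary spinor of unit length. No differential equation is solved and no elliptic theory is used.

## 1. Introduction

Throughout, $X$ is a compact Riemannian spin manifold of dimension $n+1\ge2$ with smooth boundary $M\neq\emptyset$. Neither is assumed connected. The mean curvature $H$ of $M$ is unnormalized, so that $H=n$ for the Euclidean unit ball. We write $\overline f=\frac1{\operatorname{vol}M}\int_M f$.

**Theorem (Bär [1, Theorem 1]).** *If $\operatorname{scal}_X\ge-\lambda^2$ and $H\ge-\eta$, where $\lambda,\eta\ge0$, then*
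$$\overline H\le C(M)+\sqrt{\tfrac n{n+1}}\,\lambda+\eta,$$
*where $C(M)$ depends only on the Riemannian spin manifold $M$.*

A bound of this kind was conjectured by Gromov [9, p. 232]. Earlier results for special boundaries with $H>0$ include those of Shi–Tam [15] and Shi–Wang–Wei [16]. The coefficient of $\lambda$ is optimal [1], and for $n\ge2$ the dependence on $\eta$ cannot be removed [2].

### Known proofs

Bär solves a boundary value problem for an imaginary shift of the Dirac operator, using the Fredholm and regularity theory of [4] and unique continuation. He shows that the unprescribed half of the boundary value is no larger in $L^2$ than the prescribed half. He then applies the Weitzenböck formula for a modified connection and sums over a specially constructed family of boundary spinors.

Frenck, Hanke and Hirsch [6] independently obtained a bound without the explicit coefficients, using surgery and a positive mass theorem with creases. Raulot [14] extended Bär's method to complete manifolds and initial data sets. He uses the Reilly formula directly and avoids unique continuation, but keeps the elliptic theory, the $L^2$ comparison and the family of spinors. To my knowledge, Bär's is the simplest existing proof of the full statement.

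### What is new

Let $\Sigma M$ and $D_M$ be the spinor bundle and Dirac operator of $M$. Put
$$(E,A)=(\Sigma M,\,D_M)\ \text{ for even } n,\qquad (E,A)=(\Sigma M\oplus\Sigma M,\ D_M\oplus-D_M)\ \text{ for odd } n.$$

**Theorem 1.** *Let $\ell>0$, and suppose that $\operatorname{scal}_X\ge-\frac{n+1}n\ell^2$ and $H>-\ell$. Then every smooth section $\varphi$ of $E$ satisfies*
$$\int_M(H-\ell)\,|\varphi|^2\le\int_M\frac{4\,|A\varphi|^2}{H+\ell}.\tag{1}$$

The real rank of $E$ is $2^{\lfloor(n+1)/2\rfloor+1}>n$. Hence a generic section has no zero and can be normalized, and
$$a(M)=\inf\Big\{\big(\,\overline{|A\varphi|^2}\,\big)^{1/2}:\ \varphi\in C^\infty(M,E),\ |\varphi|\equiv1\Big\}$$
is a finite invariant of the Riemannian spin manifold $M$. Theorem 1 immediately gives Bär's theorem, with a maximum in place of the sum.

**Theorem 2.** *If $\operatorname{scal}_X\ge-\lambda^2$ and $H\ge-\eta$, where $\lambda,\eta\ge0$, then*
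$$\overline H\le4a(M)+\max\Big\{\sqrt{\tfrac n{n+1}}\,\lambda,\ \eta\Big\}.$$

*Proof.* Let $m$ be the maximum and let $\delta>0$. Theorem 1 applies with $\ell=m+\delta$, and $H+\ell\ge\delta$. Taking $|\varphi|\equiv1$ in (1) gives $\overline H\le m+\delta+4a(M)^2/\delta$. Now take the infimum over $\delta$. ∎

The simplification rests on one observation. The uncontrolled half of the boundary value of a spinor enters the Lichnerowicz formula with coefficient $H+\ell$. Increasing $\ell$ only weakens the scalar curvature hypothesis, so we can make this coefficient uniformly positive and eliminate that half *pointwise*. No $L^2$ comparison of the two halves is then needed.

The resulting inequality holds for all smooth spinors, so approximate solutions suffice, and we never need them to converge. We obtain them by reflection and convolution. This removes the Fredholm theory, Sobolev traces, elliptic regularity and unique continuation. The modified connection and the family of spinors are not needed either.

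### Credit

The boundary splitting and the imaginary shift are the ones used in [1]. Completing the square goes back to Hijazi and Montiel [10], who proved the case $\ell=0$, $H>0$ of (1). A version for negative scalar curvature bounds, again requiring $H>0$, is due to Hijazi, Montiel and Raulot [11]. The density lemma below is a special case of the theory of Friedrichs [8] and Lax–Phillips [13]. We prove it directly, using the reflection familiar from the doubling of Dirac operators [5].

## 2. Two standard formulas

Let $S$ be the spinor bundle of $X$, with connection $\nabla$ and Dirac operator $D$. We write $\langle\cdot,\cdot\rangle$ for the real part of the Hermitian product, and $(\cdot,\cdot)$ and $\|\cdot\|$ for the corresponding product and norm on $L^2(X,S)$. Let $\nu$ be the inward unit normal, and put
$$T=iD,\qquad s=i\nu\cdot{}.$$
The operator $T$ is formally skew-adjoint, and $s$ is a self-adjoint involution of $S|_M$. Along $M$ we write $\Phi^\pm=\frac12(1\pm s)\Phi$.

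We use the usual hypersurface identification $S|_M=E$, under which $A=\frac H2-\nu\cdot D-\nabla_\nu$. The operator $A$ is formally self-adjoint and anticommutes with $s$; see [3, 12].

Integrating the Lichnerowicz formula $D^2=\nabla^*\nabla+\frac14\operatorname{scal}$ gives the spinorial Reilly formula [12]. For every smooth spinor $\Phi$ on $X$,
$$\int_M\Big(\tfrac12H|\Phi|^2-\langle A\Phi,\Phi\rangle\Big)=\int_X\Big(|D\Phi|^2-|\nabla\Phi|^2-\tfrac14\operatorname{scal}|\Phi|^2\Big).\tag{2}$$
The divergence theorem gives $2(T\Phi,\Phi)=-\int_M\langle s\Phi,\Phi\rangle$. Hence, for every real $\mu$,
$$\|(T+\mu)\Phi\|^2=\|D\Phi\|^2+\mu^2\|\Phi\|^2+\mu\int_M\big(|\Phi^-|^2-|\Phi^+|^2\big).\tag{3}$$

## 3. Proof of Theorem 1

Let $V$ be the space of smooth spinors $\xi$ on $X$ with $\xi^+=0$ on $M$. The following fact involves no curvature assumption and is proved in Section 4.

**Density lemma.** *For $\mu>0$, the space $(T+\mu)V$ is dense in $L^2(X,S)$.*

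Put $\mu=\frac{n+1}{2n}\ell$, so that $-\frac14\operatorname{scal}\le\frac n{n+1}\mu^2$. Let $\Phi$ be any smooth spinor on $X$. By Cauchy–Schwarz, $|D\Phi|^2\le(n+1)|\nabla\Phi|^2$. So (2) and (3) give
$$
\begin{aligned}
\int_M\big(H|\Phi|^2-2\langle A\Phi,\Phi\rangle\big)
&\le\tfrac{2n}{n+1}\big(\|D\Phi\|^2+\mu^2\|\Phi\|^2\big)\\
&=\tfrac{2n}{n+1}\|(T+\mu)\Phi\|^2+\ell\int_M\big(|\Phi^+|^2-|\Phi^-|^2\big).
\end{aligned}
$$
Since $A$ is formally self-adjoint and anticommutes with $s$, we have $\int_M\langle A\Phi,\Phi\rangle=2\int_M\langle A\Phi^+,\Phi^-\rangle$. Since $H+\ell>0$, we have pointwise
$$4\langle A\Phi^+,\Phi^-\rangle-(H+\ell)|\Phi^-|^2\le\frac{4|A\Phi^+|^2}{H+\ell}.$$
Therefore
$$\int_M(H-\ell)|\Phi^+|^2\le\int_M\frac{4|A\Phi^+|^2}{H+\ell}+\tfrac{2n}{n+1}\|(T+\mu)\Phi\|^2.\tag{4}$$

Now let $\Phi$ be a smooth extension of $\varphi$. Subtracting an element of $V$ from $\Phi$ leaves both boundary integrals in (4) unchanged. By the density lemma, we can make the last term arbitrarily small in this way. This proves (1) for $\varphi^+$.

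Replacing $i$ by $-i$ in the definitions of $T$ and $s$ proves (1) for $\varphi^-$. Finally, add the two inequalities, using $|\varphi|^2=|\varphi^+|^2+|\varphi^-|^2$ and $|A\varphi|^2=|A\varphi^+|^2+|A\varphi^-|^2$. ∎

## 4. Proof of the density lemma

Let $\rho_\varepsilon$ be a standard radial mollifier on $\mathbb R^d$. We recall a classical fact, together with its proof.

**Friedrichs' lemma [7].** *Let $P=\sum_jB_j\partial_j$ have Lipschitz matrix coefficients on an open subset of $\mathbb R^d$. If $v\in L^2$ has compact support there and $Pv\in L^2$, then $P(\rho_\varepsilon*v)\to Pv$ in $L^2$.*

Indeed, the operator $v\mapsto P(\rho_\varepsilon*v)-\rho_\varepsilon*Pv$ has the kernel
$$\sum_j\partial_{z_j}\big[(B_j(z)-B_j(x))\,\rho_\varepsilon(x-z)\big].$$
This is $O(\varepsilon^{-d})$ and supported in $|x-z|\le\varepsilon$, so the operators are uniformly bounded on $L^2$. They tend to zero on smooth $v$, hence on all $v$.

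*Proof of the density lemma.* Let $u\in L^2$ be orthogonal to $(T+\mu)V$. Then $Tu=\mu u$ in the interior, in the sense of distributions. It suffices to find smooth spinors $u_\varepsilon$ with
$$u_\varepsilon^-=0\ \text{ on }M,\qquad u_\varepsilon\to u\ \text{ and }\ Tu_\varepsilon\to Tu\ \text{ in }L^2.\tag{5}$$
For then (3), with $-\mu$ in place of $\mu$, gives $\mu\|u_\varepsilon\|\le\|(T-\mu)u_\varepsilon\|\to0$, so that $u=0$.

*Localize.* By a partition of unity, it is enough to approximate $v=\chi u$ as in (5), where $\chi$ is a smooth function supported in a small chart. Since $[T,\chi]$ has order zero, we have $Tv\in L^2$ and
$$|(v,T\xi)|\le C\|\xi\|\qquad\text{for all }\xi\in V.\tag{6}$$
In an interior chart, $\rho_\varepsilon*v$ works by Friedrichs' lemma.

At the boundary, take Fermi coordinates $(t,y)$, where $t\ge0$ is the distance to $M$. Trivialize $S$ using an orthonormal frame whose first vector is $\partial_t$. Then $s=i\partial_t\cdot{}$ is a constant matrix, and up to a term of order zero $T$ equals
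$$P=s\,\partial_t+\sum_{j=1}^nB_j\,\partial_{y_j},\qquad B_j=i\operatorname{grad}y_j\cdot{}.$$
The $B_j$ are Hermitian and anticommute with $s$. For $\xi$ supported in the chart, (6) remains true with $P$ in place of $T$ and Lebesgue measure in place of the Riemannian one. To see this, divide $\xi$ by the volume density and absorb the terms of order zero into $C$.

*Reflect.* Put $(Rf)(t,y)=s\,f(-t,y)$. Extend $v$ to $t<0$ so that $Rv=v$, and extend the $B_j$ evenly in $t$. Then $P$ has Lipschitz coefficients and $PR=-RP$. So every test spinor $\xi$ on the doubled chart satisfies
$$\int\langle v,P\xi\rangle=\int_{t>0}\langle v,P(\xi-R\xi)\rangle.$$
At $t=0$ we have $\xi-R\xi=2\xi^-$. Thus (6) applies and bounds the right-hand side by $C'\|\xi\|_{L^2}$. As $P$ is formally skew-adjoint up to a bounded term, this means that $Pv\in L^2$ on the whole doubled chart.

*Mollify.* By Friedrichs' lemma, $v_\varepsilon=\rho_\varepsilon*v$ satisfies $v_\varepsilon\to v$ and $Pv_\varepsilon\to Pv$ in $L^2$. Hence $Tv_\varepsilon\to Tv$ in $L^2(X,S)$. Since $\rho_\varepsilon$ is radial, $Rv_\varepsilon=v_\varepsilon$, and at $t=0$ this says that $v_\varepsilon^-=0$. ∎

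This completes the proofs of Theorems 1 and 2, and hence of Bär's theorem.

## 5. Remarks

**Sharpness.** Let $X$ be a geodesic ball in the space form of curvature $-\ell^2/n^2$ whose boundary is the unit sphere. Then $H^2-\ell^2=n^2$, so equality holds in (1) for eigenspinors with $A\varphi=\frac n2\varphi$.

**Large $\lambda$.** If $\ell=\sqrt{n/(n+1)}\,\lambda$ exceeds $\eta$, then (1) gives
$$\overline H\le\ell+\frac{4a(M)^2}{\ell-\eta}.$$
So for fixed $\eta$, the excess over the leading term is $O(1/\lambda)$. The balls above show that this order is optimal.

**Explicit constants.** The explicit bounds in [1, Theorems 2 and 3] also follow. If $A$ has an eigenspinor of constant length with eigenvalue $\mu_1$, then $a(M)\le|\mu_1|$. Suppose instead that $M$, with its spin structure, is a hypersurface of mean curvature $H_0$ in the simply connected space form of curvature $\kappa\ge0$. A unit Killing spinor restricts to a section $\varphi$ with $4|A\varphi|^2=H_0^2+n^2\kappa$. Hence
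$$4a(M)\le2\Big(\overline{H_0^2}+n^2\kappa\Big)^{1/2}.$$
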